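\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\newcommand{\eop}{\bigstar}
\newcommand{\card}[1]{{\vert #1 \vert}}
\newcommand{\Rang}{{\rm Rang}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\univ}{{\rm univ}}
\newcommand{\pos}{{\rm pos}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\into}{\rightarrow}
\newcommand{\deq}{\buildrel{\rm def}\over =}
\newcommand{\CC}{{\cal C}}
\newcommand{\FF}{{\cal F}}
\newcommand{\GG}{{\cal G}}
\newcommand{\LL}{{\cal L}}
\newcommand{\PP}{{\cal P}}
\newcommand{\RR}{{\cal R}}
\newcommand{\UU}{{\cal U}_{J^{\rm bd}_\kappa}(\mu)}

{\theorembodyfont{\rmfamily}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Convention}[Theorem]{Convention}
\newtheorem{Observation}[Theorem]{Observation}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
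}
\newenvironment{Proof}[1][Proof]{\noindent{\bf #1.}}{\par\bigskip}

\title{On the non-existence of universal models for theories with the oak
property: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\baselineskip=16pt
\maketitle

\begin{abstract}
We give a short proof of the theorem of D\v zamonja and Shelah that, under
certain cardinal arithmetic assumptions, a theory with the oak property needs
at least $\mu^\kappa$ models of size $\lambda$ to embed all its models of that
size. The proof uses no chains of models and quotes no result of combinatorial
set theory beyond the basic facts about clubs.
\end{abstract}

\section{Introduction}

Under $GCH$, universal models of a countable theory exist in all uncountable
cardinals (see \cite{ChKe}). Kojman and Shelah discovered that for some
theories a suitable failure of $GCH$ is by itself enough to rule them out. Their
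method, which attaches invariants to the elements of a model by means of a club
guessing sequence, was applied to linear orders in \cite{KjSh409}, to stable
unsuperstable theories in \cite{KjSh447}, and by Shelah to the theory
$T^\ast_{\rm feq}$ of parametrised equivalence relations in \cite{Sh457}.
D\v zamonja and Shelah \cite{DjSh710} isolated the oak property as the reason
for the last of these results, and proved Theorem \ref{main} below together
with its variant, Theorem \ref{variant}. Shelah \cite{Sh820} later showed that
the class of groups has this property and treated singular cardinals. The
method is surveyed in \cite{Dz}.

The proof in \cite{DjSh710} has three parts. A club guessing sequence on
$\lambda$ with few initial segments is quoted from \S1 of \cite{Sh420}, where
it comes out of the theory of the ideal $I[\lambda]$. A Construction Lemma
builds a chain of Skolem hulls in which each node of a tree appears at a
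prescribed stage. A Preservation Lemma then compares this chain with a chain in
the model into which we embed.

Here we avoid all three. The point is that it does not matter when a node
appears in the model being embedded. What matters is which ordinal the node is
sent to, and this ordinal is a function of an initial segment of the guessing
sequence. So we ask for sequences that guess a club and at the same time
outgrow a given function of their own initial segments, and we apply this
request to the embedding itself. Then any model containing the relevant
witnesses to oak will do, and there is no invariant to be preserved. Moreover,
to obtain such sequences one has to count initial segments only in $\mu^{++}$,
where this is elementary. The same argument covers all regular
$\lambda>\mu^+$, whether $\mu$ is regular or singular. The sequences are
constructed in \S\ref{guessing} and the theorems are proved in \S\ref{theorems}.

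Several of the ideas are borrowed. Coding a set by the intervals of a guessing
sequence is due to Kojman and Shelah, and the use of the families $\PP_1,\PP_2$
comes from \cite{Sh457} and \cite{DjSh710}. The proofs in \S\ref{guessing}
combine three devices of Shelah: the coherent sets behind partial squares
(\cite{Sh351}, \S4), the shrinking argument for club guessing (\cite{Shg},
Chapter III), and the transfer of guessing from a smaller cardinal along
continuous sequences (\cite{Sh420}, \S1). Claim \ref{outgrow} is a form of the
guessing principle used in \cite{KjSh447} and \cite{DjSh710}. Our contribution
is to state it in a form that has a short direct proof and replaces both of the
Lemmas mentioned above.

We now fix the terminology.

\begin{Convention}
$T$ is a complete first order theory and $\mathfrak C$ is its monster model.
Embeddings are elementary, as in the Preservation Lemma of \cite{DjSh710}.
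``Increasing'' means strictly increasing.
\end{Convention}

\begin{Definition}
For $\lambda\ge\card{T}$, a family $\FF$ of models of $T$ of size $\lambda$ is
{\em jointly universal} if each model of $T$ of size $\lambda$ embeds into a
member of $\FF$. The least size of such a family is $\univ(T,\lambda)$.
\end{Definition}

\begin{Definition}\label{oak} (D\v zamonja and Shelah, \cite{DjSh710})
$T$ has the {\em oak property} if there is a formula
$\varphi(\bar z,\bar y,\bar x)$ such that for all infinite $\kappa,\lambda$ we
can find $\bar a_i\,(i<\kappa)$,
$\bar b_\eta\,(\eta\in{}^{\kappa>}\lambda)$ and
$\bar c_\nu\,(\nu\in{}^\kappa\lambda)$ in $\mathfrak C^{\rm eq}$ satisfying
\begin{description}
\item{(a)} $\varphi[\bar c_\nu,\bar b_{\nu\rest i},\bar a_i]$ holds for all
$\nu$ and $i$,
\item{(b)} if $\nu\rest i\neq\nu'\rest i$, then no $\bar y$ satisfies
$\varphi(\bar c_\nu,\bar y,\bar a_i)\wedge\varphi(\bar c_{\nu'},\bar y,\bar a_i)$,
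\item{(c)} for any $\bar z,\bar x$, at most one $\bar y$ satisfies
$\varphi(\bar z,\bar y,\bar x)$.
\end{description}
\end{Definition}

Passing to $T^{\rm eq}$ does not change $\univ(T,\lambda)$, so we treat the
tuples as single elements. By (c), $\varphi$ defines a partial function
$y=F(z,x)$ in every model of $T$.

\begin{Observation}\label{normal}
If $T$ has the oak property, \underline{then} for every infinite $\lambda$
there are distinct $a_\xi\,(\xi<\lambda)$ and elements
$c_\nu\,(\nu\in{}^\lambda\lambda)$ such that all $F(c_\nu,a_\xi)$ are defined and
\[
F(c_\nu,a_\xi)=F(c_{\nu'},a_\xi)\iff\nu\rest(\xi+1)=\nu'\rest(\xi+1).
\]
\end{Observation}

\begin{Proof}
Use Definition \ref{oak} with $\kappa=\lambda$ and rename $a_{\xi+1}$ as
$a_\xi$. Clauses (a) and (b) give the equivalence. The $a_\xi$ are distinct
because they induce different equivalence relations on ${}^\lambda\lambda$.
$\eop_{\ref{normal}}$
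\end{Proof}

\section{Guessing sequences which outgrow a function}\label{guessing}

In this section $\mu$ is an infinite cardinal, $\tau<\mu^+$ is a non-zero limit
ordinal, and $\rho\deq\mu^{++}$.

\begin{Claim}\label{small}
There is a set $\CC$ of at most $\rho$ increasing functions from $\tau$ to
$\rho$ such that
\begin{description}
\item{(a)} every club of $\rho$ includes the range of a member of $\CC$,
\item{(b)} for every $\alpha<\rho$, the set
$\CC_\alpha\deq\{t\rest(\zeta+1):\,t\in\CC,\ t(\zeta)=\alpha\}$ has size
$\le\mu^+$.
\end{description}
\end{Claim}

\begin{Proof}[Proof of the Claim]
For each $\alpha<\rho$ fix an injection $\pi_\alpha:\alpha\into\mu^+$, and for
$j<\mu^+$ let $u^j_\alpha\deq\{\beta<\alpha:\,\pi_\alpha(\beta)<j\}$, a set of
size $\le\mu$. Call $u^j_\delta$ {\em coherent} if
$u^j_\delta\cap\alpha=u^j_\alpha$ for all $\alpha\in u^j_\delta$.

Every subset of $\rho$ of size $\le\mu$ is included in a coherent set. Indeed,
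it is included in some $u^{j_0}_\delta$. Given $j_n$, choose
$j_{n+1}\in(j_n,\mu^+)$ such that for all $\alpha\in u^{j_n}_\delta$
\[
u^{j_n}_\delta\cap\alpha\subseteq u^{j_{n+1}}_\alpha
\quad\mbox{and}\quad u^{j_n}_\alpha\subseteq u^{j_{n+1}}_\delta.
\]
Then $u^j_\delta$ is coherent for $j=\sup_{n<\omega}j_n$.

For a club $D$ of $\rho$, let $\CC(D)$ consist of the increasing enumerations
of the first $\tau$ elements of $u\cap D$, for those coherent $u$ for which
$u\cap D$ has order type $\ge\tau$. Then $\card{\CC(D)}\le\rho$. Also $\CC(D)$
satisfies (b), since if $t\in\CC(D)$ and $t(\zeta)=\alpha$, then $t\rest\zeta$
enumerates $u^j_\alpha\cap D$ for some $j<\mu^+$.

Suppose that no $\CC(D)$ satisfies (a). Then we can choose a
$\subseteq$-decreasing sequence $\langle D_\varepsilon:\,\varepsilon<\mu^+\rangle$
of clubs of $\rho$ such that $D_{\varepsilon+1}$ includes the range of no member
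of $\CC(D_\varepsilon)$. Let $u$ be a coherent set containing the first $\tau$
elements of the club $\bigcap_{\varepsilon<\mu^+}D_\varepsilon$. Each
$u\cap D_\varepsilon$ includes the range of a member of $\CC(D_\varepsilon)$, so
$u\cap D_{\varepsilon+1}\neq u\cap D_\varepsilon$. This happens for $\mu^+$ many
$\varepsilon$, although $\card{u}\le\mu$, a contradiction.
$\eop_{\ref{small}}$
\end{Proof}

\begin{Claim}\label{outgrow}
Let $\lambda>\mu^+$ be regular. There is a set $\GG$ of at most $\lambda$
increasing functions from $\tau$ to $\lambda$ such that for every club $E$ of
$\lambda$ and every $H:{}^{\tau>}\lambda\into\lambda$, some $s\in\GG$ satisfies
\[
s(\zeta)\in E\quad\mbox{and}\quad H(s\rest(\zeta+1))<s(\zeta+1)
\qquad\mbox{for all }\zeta<\tau.
\]
\end{Claim}

\begin{Proof}[Proof of the Claim]
Let $\CC$ be as in Claim \ref{small}. For each $\delta\le\lambda$ of cofinality
$\rho$ fix an increasing continuous cofinal $e_\delta:\rho\into\delta$. Let
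$\GG$ consist of all $e_\delta\circ t$ with $t\in\CC$.

Given $E$ and $H$, define an increasing continuous $e:\rho\into E$ by recursion
so that
\[
e(\alpha+1)>H(e\circ r)\quad\mbox{for all }r\in\CC_\alpha.
\]
This is possible because $e\circ r$ depends only on $e\rest(\alpha+1)$, while
$\card{\CC_\alpha}<\rho\le\lambda=\cf(\lambda)$. The ordinal
$\delta=\sup\Rang(e)\le\lambda$ has cofinality $\rho$, and $e$ agrees with
$e_\delta$ on a club of $\rho$. Take $t\in\CC$ with range in this club. Then
$s\deq e\circ t=e_\delta\circ t$ belongs to $\GG$, takes its values in $E$, and
\[
H(s\rest(\zeta+1))<e(t(\zeta)+1)\le s(\zeta+1),
\]
since $t\rest(\zeta+1)\in\CC_{t(\zeta)}$.
$\eop_{\ref{outgrow}}$
\end{Proof}

\section{The theorems}\label{theorems}

We state the two theorems of \cite{DjSh710} and prove them from one lemma. Our
hypotheses are slightly weaker than the original ones, see Remark
\ref{assumptions}.

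\begin{Theorem}\label{main} (D\v zamonja and Shelah) Suppose that
\begin{description}
\item{(1)} $\kappa$ and $\lambda$ are regular and $\kappa<\mu<\mu^+<\lambda$,
\item{(2)} $\lambda<\mu^\kappa$,
\item{(3)} $\kappa\le\sigma\le\lambda$,
\item{(4)} $\PP_1\subseteq[\lambda]^\kappa$ and $\PP_2\subseteq[\sigma]^\kappa$
satisfy
\begin{description}
\item{(i)} every injective $g:\sigma\into\lambda$ maps some member of $\PP_2$
onto a member of $\PP_1$,
\item{(ii)} $\card{\PP_1}<\mu^\kappa$ and $\card{\PP_2}\le\lambda$,
\end{description}
\item{(5)} $T$ has the oak property and $\card{T}\le\lambda$.
\end{description}
\underline{Then} $\univ(T,\lambda)\ge\mu^\kappa$.
\end{Theorem}

\begin{Definition}
$\UU$ is the least size of a family $\PP\subseteq[\mu]^\kappa$ such that each
$B\in[\mu]^\kappa$ meets some member of $\PP$ in $\kappa$ points.
\end{Definition}

\begin{Theorem}\label{variant} (D\v zamonja and Shelah) Suppose that (1), (3)
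and (5) above hold, and that
\begin{description}
\item{(2)$'$} $\lambda<\UU$,
\item{(4)$'$} $\PP_1\subseteq[\lambda]^\kappa$ has size $<\UU$, and the range of
every injective $g:\sigma\into\lambda$ meets some member of $\PP_1$ in $\kappa$
points.
\end{description}
\underline{Then} $\univ(T,\lambda)\ge\UU$.
\end{Theorem}

For both proofs, let $\tau$ be the ordinal product $\mu\cdot\kappa$, so
$\tau<\mu^+$. Fix $\GG$ as in Claim \ref{outgrow} and $a_\xi,c_\nu$ as in
Observation \ref{normal}. Let $\FF$ be a jointly universal family of size
$\univ(T,\lambda)$, all of whose members have universe $\lambda$. For
$N\in\FF$, $d\in N$, $Y\in\PP_1$ and $s\in\GG$ let
\[
\pos_N(d,Y,s)\deq\{\zeta<\tau:\,s(\zeta)\le F^N(d,y)<s(\zeta+1)
\mbox{ for some }y\in Y\}.
\]
The intervals $[s(\zeta),s(\zeta+1))$ are disjoint, so this set has size
$\le\kappa$. Let $\RR$ be the family of all such sets. Then
\begin{equation}\label{count}
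\card{\RR}\le\univ(T,\lambda)+\lambda+\card{\PP_1}.\tag{$\ast$}
\end{equation}

\begin{Lemma}\label{lemma}
Let $\LL$ be a family of at most $\lambda$ subsets of $\lambda$ of order type
$\kappa$, and let $\langle\zeta_i:\,i<\kappa\rangle$ be an increasing sequence
in $\tau$. There are $N\in\FF$ and an injective $g:\lambda\into N$ with the
following property. For every $Z\in[\lambda]^\kappa$ and every $L\in\LL$, with
increasing enumeration $\langle\xi_i:\,i<\kappa\rangle$, there are $d\in N$ and
$s\in\GG$ such that for all $\xi\in Z$ and $i<\kappa$
\begin{description}
\item{(a)} if $\xi_i\le\xi$, then $s(\zeta_i)\le F^N(d,g(\xi))$,
\item{(b)} if $\xi<\xi_{i+1}$, then $F^N(d,g(\xi))<s(\zeta_i+1)$.
\end{description}
\end{Lemma}

\begin{Proof}[Proof of the Lemma]
For $L\in\LL$ enumerated as above and $s\in\GG$, let
$\nu(L,s)\in{}^\lambda\lambda$ take the value $s(\zeta_i)$ at $\xi_i$, and the
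value $0$ outside $L$. Take any $M\prec\mathfrak C$ of size $\lambda$ containing
all $a_\xi$ and all $c_{\nu(L,s)}$. Let $f$ embed $M$ into some $N\in\FF$, and
put $g(\xi)\deq f(a_\xi)$.

Given $Z$ and $L$, write $v_\xi(s)\deq F^N(f(c_{\nu(L,s)}),g(\xi))$. This is an
ordinal below $\lambda$. Since $f$ is an embedding, Observation \ref{normal}
shows that for $s,s'\in\GG$
\[
v_\xi(s)=v_\xi(s')\iff s(\zeta_i)=s'(\zeta_i)
\mbox{ for all $i$ with }\xi_i\le\xi.
\]

By the implication from left to right, whenever $\xi_i\le\xi$ there is a function
$G_{\xi,i}:\lambda\into\lambda$ with $G_{\xi,i}(v_\xi(s))=s(\zeta_i)$ for all
$s\in\GG$. Let $E$ be the club of ordinals below $\lambda$ that are closed
under the at most $\kappa$ functions $G_{\xi,i}$ with $\xi\in Z$.

By the implication from right to left, if $\xi<\xi_{i+1}$ then $v_\xi(s)$ depends
only on $s\rest(\zeta_i+1)$. So there is $H:{}^{\tau>}\lambda\into\lambda$ such
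that for all $s\in\GG$ and $i<\kappa$
\[
H(s\rest(\zeta_i+1))=\sup\{v_\xi(s):\,\xi\in Z\cap\xi_{i+1}\}.
\]

Let $s\in\GG$ be given by Claim \ref{outgrow} for $E$ and $H$, and let
$d\deq f(c_{\nu(L,s)})$. Clause (b) holds by the choice of $H$. If (a) failed, we
would have $v_\xi(s)<s(\zeta_i)\in E$, and hence
$s(\zeta_i)=G_{\xi,i}(v_\xi(s))<s(\zeta_i)$.
$\eop_{\ref{lemma}}$
\end{Proof}

\begin{Proof}[Proof of Theorem \ref{main}]
Let $\LL$ consist of the initial segments of order type $\kappa$ of the members
of $\PP_2$. Given $p:\kappa\into\mu$, apply the Lemma with
$\zeta_i\deq\mu\cdot i+p(i)$ to get $N$ and $g$. By (4)(i) there is $Z\in\PP_2$
with $Y\deq g[Z]\in\PP_1$. Let $L=\{\xi_i:\,i<\kappa\}$ consist of the first
$\kappa$ elements of $Z$, and let $d$ and $s$ be as in the Lemma.

By (a) and (b), $F^N(d,g(\xi_i))$ lies in $[s(\zeta_i),s(\zeta_i+1))$. If
$\xi\in Z\setminus L$, then $F^N(d,g(\xi))\ge s(\zeta_i)$ for all $i$ by (a). As
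the $\zeta_i$ are cofinal in $\tau$, such a $\xi$ contributes nothing to
$\pos_N(d,Y,s)$. Hence
\[
\pos_N(d,Y,s)=\{\mu\cdot i+p(i):\,i<\kappa\}.
\]
This set determines $p$, so $\card{\RR}\ge\mu^\kappa$. As
$\lambda+\card{\PP_1}<\mu^\kappa$, the conclusion follows from (\ref{count}).
$\eop_{\ref{main}}$
\end{Proof}

\begin{Proof}[Proof of Theorem \ref{variant}]
Let $\LL$ contain, for each $\beta<\lambda$ of cofinality $\kappa$, one club
$L_\beta$ of $\beta$ of order type $\kappa$. Given $B\in[\mu]^\kappa$, take a
bijection $p:\kappa\into B$ and apply the Lemma with
$\zeta_i\deq\mu\cdot i+p(i)$ to get $N$ and $g$. By (4)$'$ there are
$Y\in\PP_1$ and $Z\subseteq\sigma$ of order type $\kappa$ with
$g[Z]\subseteq Y$. Let $L=L_{\sup(Z)}$, and let $d$ and $s$ be as in the Lemma.

The intervals $[\xi_i,\xi_{i+1})$ cover $[\xi_0,\sup(Z))$, so $Z$ meets $\kappa$
many of them. For each such $i$, clauses (a) and (b) give
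$\zeta_i\in R\deq\pos_N(d,Y,s)$. Therefore
\[
R'\deq\{\alpha<\mu:\,\mu\cdot i+\alpha\in R\mbox{ for some }i<\kappa\}
\]
has size $\kappa$ and meets $B$ in $\kappa$ points. As $B$ was arbitrary and
$R'$ depends only on $R\in\RR$, we get $\card{\RR}\ge\UU$. Now use (\ref{count})
again.
$\eop_{\ref{variant}}$
\end{Proof}

\begin{Remark}\label{assumptions}
We end by comparing the assumptions with those in the arXiv version of
\cite{DjSh710}.

(1) Clause (4)(i) is stated there for all $g$. Only injective $g$ can be meant,
since a constant function maps no set onto a member of $[\lambda]^\kappa$.

(2) The first theorem is stated there for $\card{T}<\lambda$. In the second, a
bound on $\card{T}$ is left implicit; one is needed for models of size $\lambda$
to exist. The second theorem also asks that the $\kappa$ points in (4)$'$ come
from a member of a given family $\PP_2$ of size $\le\lambda$. We did not need
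this.

(3) The Construction Lemma there codes unbounded subsets of $\mu$ of order type
$\kappa$, and these exist only if $\cf(\mu)=\kappa$. Working in
$\mu\cdot\kappa$ lets us code every function from $\kappa$ to $\mu$, so the
cofinality of $\mu$ plays no role.
\end{Remark}

\end{document}
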